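\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\DR}{\mathrel{D}}
\newcommand{\DZ}{\mathrel{D^0}}
\newcommand{\DO}{\mathrel{D^1}}
\newcommand{\DI}{\mathrel{D^\infty}}
\newcommand{\DD}{\Delta}
\newcommand{\lDD}{\overline{\Delta}}
\newcommand{\tr}{\vartriangleleft}
\newcommand{\ZZb}{\overline{\mathbb{Z}}^+}
\newcommand{\jsd}{join-sem\-i\-dis\-trib\-u\-tive}
\newcommand{\jirr}{join-ir\-re\-duc\-i\-ble}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\JC}{J^c}
\DeclareMathOperator{\Dim}{Dim}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{sclaim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title[Counting join-irreducibles]
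{The dimension monoid of a lattice\\ by counting join-irreducibles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
F. Wehrung described the dimension monoid $\Dim L$ of a lattice $L$
with suitable chain conditions in terms of \jirr\ elements and the
join-dependency relation $D$. We give short proofs of his description
that use only the definitions. The first one amounts to a formula.

\begin{thmone}
For a finite \jsd\ lattice $L$, the commutative monoid $\Dim L$ has a
presentation with generators $\DD(p)$, for $p\in\J(L)$, and relations
$\DD(p)+\DD(q)=\DD(q)$, for $p\DR q$. Moreover,
 \[
 \DD(x,y)=\sum_{p\in\J(y)\setminus\J(x)}\DD(p),
 \quad\text{for all }x\leq y\text{ in }L.
 \]
\end{thmone}

Without join-semidistributivity, we count along a chain instead. The
resulting theorem covers all lattices with zero and no infinite
bounded chain, as well as the infinite \jsd\ lattices treated by
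Wehrung.

\begin{thmtwo}
Suppose that whenever $a\leq b$ in $L$, one can go from $a$ to $b$ in
finitely many steps $x\mapsto x\vee p$, with $p$ completely \jirr\ and
$p_*\leq x$. Then $\Dim L$ has a presentation with generators
$\DD(p)$, for $p\in\J(L)$, and relations given by Wehrung's
refinements $D^0$, $D^1$, $D^\infty$ of $D$.
\end{thmtwo}
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The \emph{dimension monoid} $\Dim L$ of a lattice $L$, introduced by
F. Wehrung \cite{WDim}, is the universal target for functions on
intervals that are additive along chains and invariant under
transposition. It extends von Neumann's dimension from continuous
geometries to all lattices, and its maximal semilattice quotient is
the semilattice of compact congruences of $L$.

The congruences of a finite lattice are determined by the
join-dependency relation $D$ on its \jirr\ elements, see R. Freese,
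J. Je\v{z}ek, and J.B. Nation \cite[Theorem~2.35]{FJN}. The main
result of F. Wehrung \cite{WJ} is the corresponding description of
$\Dim L$. It comes in two forms, each of which contains the
presentation in Theorem~1.
\begin{itemize}
\item For a lattice with zero and no infinite bounded chain,
\cite[Theorem~4.4]{WJ} presents $\Dim L$ by means of three refinements
$D^0$, $D^1$, $D^\infty$ of $D$. The proof reduces this to an earlier
presentation of $\Dim L$, by prime intervals and \emph{caustic pairs},
which is established in \cite[Chapter~7]{WDim}.

\item For a class of possibly infinite \jsd\ lattices,
\cite[Theorem~6.4]{WJ} presents $\Dim L$ by means of $D$ alone. The
proof uses minimal join-covers to construct a family of numerical
dimension functions, and then an embedding theorem for
\emph{primitive monoids}, \cite[Proposition~6.8]{WDim}.
\end{itemize}
We know of no other proofs. The ones given here need neither caustic
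pairs, nor minimal join-covers, nor the theory of primitive monoids,
and they rely on no quoted result.

The relations are easily seen to hold in $\Dim L$
(Section~\ref{S:Rel}). What has to be shown is that there are no
others, and for this we write down a dimension function with values in
the monoid that they present. In the finite \jsd\ case, it is the sum
in Theorem~1, and the verification takes a few lines
(Section~\ref{S:Fin}). In the general case, it is the sum of the
labels along a chain. Two chains are compared by shuffling their
labels, and one more lemma deals with transposition
(Section~\ref{S:Gen}). This proves both of Wehrung's presentations at
once, see Theorem~\ref{T:Main} and Corollary~\ref{C:JSD}. It also
shows that the hypothesis on join-covers in \cite[Theorem~6.4]{WJ} can
be dropped. The remaining assertions of that theorem are recovered in
Section~\ref{S:Dep}. We do not revisit the applications to lower
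bounded lattices and box products that are deduced in \cite{WJ}.

Several ingredients come from earlier work. The relations $D^0$,
$D^1$, $D^\infty$ and Lemma~\ref{L:Rel} are due to Wehrung
\cite[Lemma~4.2]{WJ}; we follow his proof, except that two pentagon
arguments are merged into one computation. Lemma~\ref{L:Dep} is a form
of the standard fact behind the description of congruences in
\cite{FJN}, and the functions $d_p$ of \cite[Section~3]{WJ} are
numerical images of the sum in Theorem~1. The choice between $D^1$ and
$D^\infty$ at the end of Lemma~\ref{L:Transp} adapts the treatment of
the relations (7.2) in the proof of \cite[Theorem~4.4]{WJ}. Finally,
comparing two chains through the joins of their elements is familiar
from the Jordan--H\"older theorem for semimodular lattices, see
G. Gr\"atzer and J.B. Nation \cite{GrNa}, G. Cz\'edli and E.T. Schmidt
\cite{CzSc}, and P. Pat\'ak \cite{Pat}. Our shuffling argument is a
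weighted version of that idea.

\section{Basic notions}\label{S:Basic}

In a commutative monoid, $\alpha\ll\beta$ means that
$\alpha+\beta=\beta$; we then say that $\beta$ \emph{absorbs}
$\alpha$. This relation is transitive. The elements absorbed by
$\beta$ form a submonoid, and they are also absorbed by every
$\beta+\gamma$.

A \emph{dimension function} on a lattice $L$ assigns to each pair
$x\leq y$ an element $f(x,y)$ of a commutative monoid, in such a way
that
\begin{itemize}
\item[(D0)] $f(x,x)=0$;
\item[(D1)] $f(x,z)=f(x,y)+f(y,z)$ whenever $x\leq y\leq z$;
\item[(D2)] $f(x\wedge y,x)=f(y,x\vee y)$ for all $x$, $y$.
\end{itemize}
The commutative monoid $\Dim L$ is defined by generators $\DD(x,y)$,
for $x\leq y$, and the relations (D0)--(D2). Thus every dimension
function factors through $\DD$.

We write $\J(L)$ for the set of nonzero \jirr\ elements of $L$, and
$\J(x)$ for the set of those below $x$. The set $\JC(L)$ of
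\emph{completely \jirr} elements consists of those $p$ for which there
is a largest element $p_*<p$. We put $\DD(p)=\DD(p_*,p)$. By (D2),
 \begin{equation}\label{Eq:Step}
 \DD(x,p\vee x)=\DD(p),\quad\text{whenever }p_*\leq x
 \text{ and }p\nleq x.
 \end{equation}
The lattice $L$ is \emph{\jsd}, if $x\vee y=x\vee z$ implies
$x\vee y=x\vee(y\wedge z)$. It is \emph{BCF}, if it has no infinite
bounded chain.

\begin{definition}\label{D:Dep}
Let $p$, $q\in\JC(L)$ be distinct. An element $x$ is a \emph{witness}
for $p\DR q$, if
 \[
 q_*\leq x,\qquad p\nleq x,\qquad p\leq q\vee x.
 \]
(These conditions force $q\nleq x$.) Such an $x$ is also a witness for
\begin{itemize}
\item $p\DZ q$, if $p_*\leq x$ and $p\vee x=q\vee x$;
\item $p\DO q$, if $p\leq p_*\vee x$ or $q\nleq p\vee x$;
\item $p\DI q$, if it is a witness for $p\DZ q$ and
$p\nleq q\vee(x\wedge(p\vee q))$.
\end{itemize}
Each of the four relations holds when it has a witness.
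\end{definition}

So $D$ is the usual join-dependency relation, and the other three
relations are those of \cite[Section~4]{WJ}.

\begin{definition}\label{D:Path}
Let $a\in L$, let $p_1,\dots,p_n\in\JC(L)$, where $n\geq0$, and put
$a_i=a\vee p_1\vee\dots\vee p_i$. The sequence $(p_1,\dots,p_n)$ is a
\emph{path from $a$ to $a_n$}, if $(p_i)_*\leq a_{i-1}$ for
$1\leq i\leq n$. Its $i$th step is \emph{proper}, if
$p_i\nleq a_{i-1}$. We say that $L$ has \emph{enough paths}, if there
is a path from $a$ to $b$ whenever $a\leq b$.
\end{definition}

Improper steps may be deleted, so having enough paths is exactly
condition (ii) of \cite[Theorem~6.4]{WJ}. We allow them because of the
following obvious property:
 \begin{equation}\label{Eq:Push}
 \text{a path from $a$ to $b$ is also a path from $c$ to $b\vee c$,
 for every $c\geq a$.}
 \end{equation}

\begin{lemma}\label{L:Paths}
Every BCF lattice with zero, in particular every finite lattice, has
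enough paths. If $L$ has enough paths, then $\J(L)=\JC(L)$.
\end{lemma}

\begin{proof}
Let $a<b$ in a BCF lattice with zero. Choose $p\in[0,b]$ minimal with
$p\nleq a$. Every element strictly below $p$ lies below $a$, so
$p\in\JC(L)$ and $p_*=p\wedge a$. Now repeat with $a\vee p$ in place
of $a$. As $[a,b]$ has no infinite chain, we reach $b$.

If $L$ has enough paths and $b\in\J(L)$, take a path from some $a<b$
to $b$. Its last proper step gives $b=a_{i-1}\vee p_i$ with
$a_{i-1}<b$, whence $b=p_i\in\JC(L)$.
\end{proof}

\section{Join-dependency and absorption}\label{S:Rel}

\begin{lemma}[Wehrung]\label{L:Rel}
Let $L$ be any lattice, and let $p$, $q\in\JC(L)$.
\begin{enumerate}
\item If $p\DZ q$, then $\DD(p)=\DD(q)$.
\item If $p\DO q$, then $\DD(p)\ll\DD(q)$.
\item If $p\DI q$, then $\DD(p)\ll\DD(q)$.
\item If $L$ is \jsd, then $D^0$ and $D^\infty$ are empty and $D^1=D$.
\end{enumerate}
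\end{lemma}

\begin{proof}
In (i)--(iii), let $x$ be a witness. Then $\DD(q)=\DD(x,q\vee x)$ by
\eqref{Eq:Step}.

(i) Likewise, $\DD(p)=\DD(x,p\vee x)$, and $p\vee x=q\vee x$.

(ii) Since $p\wedge x=p_*\wedge x$, we have
 \[
 \DD(x,p\vee x)=\DD(p\wedge x,p)=\DD(p_*\wedge x,p_*)+\DD(p)
 =\DD(x,p_*\vee x)+\DD(p).
 \]
Also, $\DD(p\vee x,q\vee x)=\DD(p_*\vee x,q\vee x)$: this is trivial
if $p\leq p_*\vee x$, and both sides equal $\DD(q)$ if
$q\nleq p\vee x$. Adding the two equations gives
$\DD(q)=\DD(q)+\DD(p)$.

(iii) Put $y=x\wedge(p\vee q)$. Then $p_*\vee q_*\leq y$, $q\nleq y$,
and $p\nleq q\vee y$, so
 \[
 \DD(q)=\DD(x,q\vee x)=\DD(y,p\vee q)
 =\DD(y,q\vee y)+\DD(q\vee y,p\vee q)=\DD(q)+\DD(p).
 \]

(iv) A witness $x$ for $p\DZ q$ would satisfy
$p\leq(p\wedge q)\vee x$. This is impossible, since $p\neq q$ gives
$p\wedge q\leq p_*\vee q_*\leq x$. So $D^0$ and $D^\infty$ are empty.
If $x$ were a witness for $p\DR q$ but not for $p\DO q$, then
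$p_*\vee x$ would be a witness for $p\DZ q$. Hence $D^1=D$.
\end{proof}

Let $\Dim'L$ be the commutative monoid defined by generators
$\delta(p)$, for $p\in\JC(L)$, and the relations
 \begin{align*}
 \delta(p)&=\delta(q)&&\text{for }p\DZ q,\\
 \delta(p)&\ll\delta(q)&&\text{for }p\DO q\text{ and for }p\DI q.
 \end{align*}
By Lemma~\ref{L:Rel}, there is a homomorphism
$\varphi\colon\Dim'L\to\Dim L$ with $\varphi(\delta(p))=\DD(p)$. If
$L$ is \jsd, the defining relations are just $\delta(p)\ll\delta(q)$
for $p\DR q$.

\begin{lemma}\label{L:Red}
Let $L$ have enough paths. If there is a $\Dim'L$-valued dimension
function $f$ on $L$ with $f(p_*,p)=\delta(p)$ for all $p\in\J(L)$,
then $\varphi$ is an isomorphism, and $\varphi\circ f=\DD$.
\end{lemma}

\begin{proof}
By \eqref{Eq:Step}, $\DD(a,b)$ is the sum of the $\DD(p_i)$ over the
proper steps of a path from $a$ to $b$. Thus $\varphi$ is onto. The
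homomorphism $\psi\colon\Dim L\to\Dim'L$ with $\psi\circ\DD=f$ sends
$\DD(p)$ to $\delta(p)$. So $\psi\circ\varphi$ is the identity, and
$\psi=\varphi^{-1}$.
\end{proof}

\section{Finite \jsd\ lattices}\label{S:Fin}

\begin{lemma}\label{L:Dep}
Let $L$ have enough paths, and let $x$, $y\in L$. For each
$p\in\J(x\vee y)\setminus\J(y)$, there is $q\in\J(x)\setminus\J(y)$
such that $p=q$ or $p\DR q$.
\end{lemma}

\begin{proof}
Take a path $(q_1,\dots,q_n)$ from $x\wedge y$ to $x$. By
\eqref{Eq:Push}, it is a path from $y$ to $x\vee y$. Put
$y_i=y\vee q_1\vee\dots\vee q_i$, and let $i$ be least with
$p\leq y_i$. Then $i\geq1$, $q_i\leq x$, and $q_i\nleq y$. Unless
$p=q_i$, the element $y_{i-1}$ is a witness for $p\DR q_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{1}]
For $x\leq y$ in $L$, define
 \[
 f(x,y)=\sum_{p\in\J(y)\setminus\J(x)}\delta(p)\in\Dim'L.
 \]
Clearly $f$ satisfies (D0) and (D1), and $f(p_*,p)=\delta(p)$. For
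arbitrary $x$ and $y$, the sum $f(x\wedge y,x)$ runs over
$\J(x)\setminus\J(y)$, while $f(y,x\vee y)$ runs over the larger set
$\J(x\vee y)\setminus\J(y)$. By Lemma~\ref{L:Dep}, each additional
term of the second sum is absorbed by a term of the first. This proves
(D2), and Lemma~\ref{L:Red} applies.
\end{proof}

\section{Lattices with enough paths}\label{S:Gen}

The formula of Theorem~1 fails in the five-element modular
nondistributive lattice, where it would count three atoms along a
chain of length two. We therefore count only the elements that occur
in a path.

Throughout this section, $L$ has enough paths. The \emph{weight} of a
path $(p_1,\dots,p_n)$ from $a$ is the sum, in $\Dim'L$, of the
$\delta(p_i)$ over its proper steps.

\begin{lemma}\label{L:Shuffle}
Any two paths from $a$ to $b$ have the same weight.
\end{lemma}

\begin{proof}
We begin with two steps.

\begin{sclaim}
If $p_*\vee q_*\leq z$, then the paths $(p,q)$ and $(q,p)$ from $z$
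have the same weight.
\end{sclaim}

\begin{proof}[Proof of Claim]
This is obvious if $p=q$, or $p\leq z$, or $q\leq z$. Otherwise, up to
symmetry, there are three cases.
\begin{itemize}
\item $p\nleq q\vee z$ and $q\nleq p\vee z$. Both weights are
$\delta(p)+\delta(q)$.
\item $p\leq q\vee z$ and $q\leq p\vee z$. The weights are $\delta(p)$
and $\delta(q)$, and $z$ is a witness for $p\DZ q$.
\item $p\leq q\vee z$ and $q\nleq p\vee z$. The weights are
$\delta(p)+\delta(q)$ and $\delta(q)$, and $z$ is a witness for
$p\DO q$.\qedhere
\end{itemize}
\end{proof}

Now let $s$ and $t$ be paths from $a$ to $b$. Every shuffle of $s$ and
$t$, that is, every interleaving that keeps the order within each of
them, is again a path from $a$ to $b$. Suppose that a term $p$ of $s$
and a term $q$ of $t$ are adjacent in a shuffle. The element $z$
reached just before them is the join of $a$, the terms of $s$ before
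$p$, and the terms of $t$ before $q$. So $p_*\vee q_*\leq z$. Both
orders lead to $z\vee p\vee q$, so by the Claim, interchanging $p$ and
$q$ does not change the weight of the shuffle.

Such interchanges transform the concatenation $st$ into $ts$. In each
of these two paths, the second part starts at $b$ and has no proper
step. Their weights are therefore those of $s$ and of $t$.
\end{proof}

Let $f(a,b)$ be the common weight of the paths from $a$ to $b$. The
empty path gives (D0), concatenation gives (D1), and the one-term path
gives
 \begin{equation}\label{Eq:fStep}
 f(y,q\vee y)=\delta(q),\quad\text{whenever }q_*\leq y
 \text{ and }q\nleq y.
 \end{equation}

\begin{lemma}\label{L:Transp}
Let $q\in\J(L)$ and $x$, $y\in L$ satisfy $q_*\leq y$, $q\nleq y$, and
$q\leq x\leq q\vee y$. Then $f(x\wedge y,x)=\delta(q)$.
\end{lemma}

\begin{proof}
Put $u=x\wedge y$ and fix a path $(p_1,\dots,p_n)$ from $u$ to $x$.
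Among the finitely many elements $y\vee\bigvee_{i\in I}(p_i)_*$, where
$I\subseteq\{1,\dots,n\}$, choose $z$ maximal with $q\nleq z$. Put
$v=x\wedge z$. Then $q_*\leq u\leq v$ and $q\nleq v$, so
 \[
 f(u,x)=f(u,v)+\delta(q)+f(q\vee v,x).
 \]
We show that $\delta(q)$ absorbs the two outer terms.

The first is a sum of elements $\delta(p)$ with $p\leq v$ and
$p\nleq u$. As $p\leq x$, we have $p\nleq y$ and $p\leq q\vee y$. As
$p\vee y\leq z$, we have $q\nleq p\vee y$. Thus $y$ is a witness for
$p\DO q$.

By \eqref{Eq:Push}, the last term can be computed along
$(p_1,\dots,p_n)$. So it is a sum of elements $\delta(p)$ with
$p\in\{p_1,\dots,p_n\}$ and $p\nleq q\vee v$. Then $p\neq q$, and
$p\leq x$ gives $p\nleq z$ and $p\leq q\vee z$. Thus $z$ is a witness
for $p\DR q$. If it is a witness for $p\DO q$, we are done. If not,
then $p\vee z=q\vee z$ and $p\nleq p_*\vee z$. Hence
$q\nleq p_*\vee z$, and the maximality of $z$ gives $p_*\leq z$. Since
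$q\vee(z\wedge(p\vee q))\leq q\vee v$, the element $z$ is a witness
for $p\DI q$.
\end{proof}

We can now prove Theorem~2.

\begin{theorem}\label{T:Main}
If $L$ has enough paths, in particular if $L$ is a BCF lattice with
zero, then $\delta(p)\mapsto\DD(p)$, for $p\in\J(L)$, defines an
isomorphism from $\Dim'L$ onto $\Dim L$.
\end{theorem}

\begin{proof}
By \eqref{Eq:fStep} and Lemma~\ref{L:Red}, it only remains to verify
(D2) for $f$. Let $x$, $y\in L$, take a path $(q_1,\dots,q_n)$ from
$x\wedge y$ to $x$, and put
 \[
 y_i=y\vee q_1\vee\dots\vee q_i,\qquad x_i=x\wedge y_i.
 \]
The $y_i$ increase from $y$ to $x\vee y$, and the $x_i$ from
$x\wedge y$ to $x$. By (D1), it suffices to show that
$f(x_{i-1},x_i)=f(y_{i-1},y_i)$. Both sides are zero if
$q_i\leq y_{i-1}$. Otherwise, observe that
 \[
 (q_i)_*\leq y_{i-1},\qquad q_i\leq x_i\leq q_i\vee y_{i-1},\qquad
 x_i\wedge y_{i-1}=x_{i-1}.
 \]
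So both sides equal $\delta(q_i)$, by Lemma~\ref{L:Transp} and
\eqref{Eq:fStep}.
\end{proof}

The BCF case is \cite[Theorem~4.4]{WJ}. Together with
Lemma~\ref{L:Rel}(iv), the theorem also yields the presentations in
\cite[Corollary~4.5 and Theorem~6.4]{WJ}:

\begin{corollary}\label{C:JSD}
If $L$ is \jsd\ and has enough paths, then $\Dim L$ is presented by
the generators $\DD(p)$, for $p\in\J(L)$, and the relations
$\DD(p)\ll\DD(q)$, for $p\DR q$.
\end{corollary}

\section{The dependency dimension function}\label{S:Dep}

Besides the presentation, \cite[Theorem~6.4]{WJ} contains a numerical
description of $\Dim L$. For completeness, we derive it here.

Let $L$ have enough paths, let $\tr$ be the transitive closure of $D$,
and let $E$ be the commutative monoid defined by generators $\bar p$,
for $p\in\J(L)$, and relations $\bar p\ll\bar q$, for $p\DR q$
(equivalently, for $p\tr q$). Put $\ZZb=\{0,1,2,\dots,\infty\}$. For
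$q\in\J(L)$, define $\tilde q\colon\J(L)\to\ZZb$ by letting
$\tilde q(p)$ be $\infty$ if $p\tr q$, be $1$ if $p=q$ and $p\tr p$
fails, and be $0$ otherwise. Arbitrary sums make sense in
$(\ZZb)^{\J(L)}$, so we may put
 \[
 \lDD(x,y)=\sum_{q\in\J(y)\setminus\J(x)}\tilde q,
 \quad\text{for }x\leq y.
 \]
The value of this sum at $p$ is the number $d_p(x,y)$ of
\cite[Definition~3.2]{WJ}. So $\lDD$ is Wehrung's \emph{dependency
dimension function}.

\begin{corollary}\label{C:Num}
Let $L$ have enough paths.
\begin{enumerate}
\item The rule $\bar p\mapsto\tilde p$ defines an embedding
$\varepsilon\colon E\to(\ZZb)^{\J(L)}$.
\item The map $\lDD$ is a dimension function, and its range generates
$\varepsilon(E)$.
\item If $L$ is \jsd, then $\DD(x,y)\mapsto\lDD(x,y)$ defines an
isomorphism from $\Dim L$ onto $\varepsilon(E)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Observe first that
 \begin{equation}\label{Eq:Inf}
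 \text{if $p\DR q$, then $\tilde q$ is infinite wherever $\tilde p$
 is nonzero.}
 \end{equation}

(i) By \eqref{Eq:Inf}, the homomorphism $\varepsilon$ exists. Suppose
that $\alpha=\sum m_p\bar p$ and $\beta=\sum n_p\bar p$ have the same
image. If $m_p<n_p$, then $\varepsilon(\alpha)(p)>m_p$, so $p\tr q$
for some $q$ with $m_q>0$, whence $\bar p\ll\alpha$. Therefore
$\alpha=\sum\max(m_p,n_p)\bar p$. By symmetry, $\beta$ equals the same
sum.

(ii) The conditions (D0) and (D1) are clear, and (D2) follows from
Lemma~\ref{L:Dep} and \eqref{Eq:Inf}, as in the proof of Theorem~1.
Moreover, $\lDD(p_*,p)=\tilde p$, and summing along a path shows that
every value of $\lDD$ is a finite sum of such elements.

(iii) Here $E=\Dim'L$, and the homomorphism induced by $\lDD$ is
$\varepsilon\circ\varphi^{-1}$, because both send $\DD(p)$ to
$\tilde p$.
\end{proof}

\section{An open problem}\label{S:Open}

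The homomorphism $\varphi$ is defined for every lattice. It need not
be onto, even for a well-founded one. Indeed, on the chain $\omega+1$,
the characteristic function of $\{t\mid x<t\leq y\}$ is a dimension
function of $(x,y)$, and it shows that $\DD(0,\omega)$ is not a finite
sum of elements $\DD(p)$. Our argument does not decide the other half
of the question.

\begin{problem}
Is $\varphi\colon\Dim'L\to\Dim L$ one-to-one for every well-founded
lattice $L$?
\end{problem}

\end{document}
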